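# A short proof that approximate leave-one-out is accurate for every strongly convex penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellec recently proved that, for Gaussian designs and any finite strongly convex penalty, approximate leave-one-out (ALO) and mean-field predictions match exact leave-one-out predictions up to mean squared error $O(1/n)$. His proof computes the conditional law of the design given the fit. We give a short, self-contained proof of the full theorem that does not use this law. The ALO weights are controlled by one ordinary Gaussian integration by parts, along directions that leave the fit unchanged. The proof also allows convex constraints.

## 1. Introduction

### 1.1 The theorem

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Spaces of matrices carry the Frobenius inner product.

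Let $\mu,\delta>0$ and $p\le n/\delta$. We assume the following.

- The rows $x_i^T$ of $X\in\mathbb R^{n\times p}$ are independent $N(0,\Sigma)$, with $\Sigma\succ0$.
- The responses are $y_i=f_i(U,x_i^T\beta)$, where $\beta$ is fixed, the $f_i$ are measurable, and $U$ is any random element independent of $X$.
- The losses $\ell_y$ are convex and differentiable. The scores $\psi_y=\ell_y'$ are jointly measurable, 1-Lipschitz, and bounded by 1 in absolute value.
- The penalty $R:\mathbb R^p\to\mathbb R\cup\{+\infty\}$ is deterministic, proper, lower semicontinuous and minimized at $0$. With $\Lambda=n\mu\Sigma$, the function $R(w)-\frac12w^T\Lambda w$ is convex.

Let $b$ minimize $\sum_k\ell_{y_k}(x_k^Tw)+R(w)$ over $w$. Let $b^{(-i)}$ minimize the same function without the term $k=i$. Put
$$
t=Xb,\qquad s_i=\psi_{y_i}(t_i),\qquad q=-X^Ts,\qquad D=\operatorname{diag}(d_i),\qquad M=X^TDX,
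$$
where $d_i=\psi_{y_i}'(t_i)\in[0,1]$, with $d_i=0$ if this derivative does not exist.

Let $G(v)=\arg\min_w\{R(w)-v^Tw\}=\nabla R^*(v)$. The optimality condition $q\in\partial R(b)$ says that $b=G(q)$. Strong convexity gives
$$
\langle G(v)-G(v'),\,v-v'\rangle\ \ge\ |\Lambda^{1/2}(G(v)-G(v'))|^2. \tag{1}
$$

Call a subspace $F\subseteq\mathbb R^p$ *admissible at $q$* if there is a linear map $J_F:F\to\mathbb R^p$ such that
$$
G(q+z)=G(q)+J_Fz+o(|z|)\qquad(z\in F,\ z\to0).
$$
Following [2], choose an admissible $F$ of largest dimension, by any Borel rule in $q$. (Remark 1 shows that such rules exist.) Let $P$ be the orthogonal projection onto $F$, put $J=J_FP$, and define
$$
A=A_{\rm der}=J\,(PJ+J^TMJ)^\dagger J^T,
$$
where $\dagger$ is the Moore–Penrose pseudoinverse. Finally, set
$$
a_i=x_i^TAx_i,\qquad W_i=\frac{a_i}{1-d_ia_i},\qquad\gamma=\operatorname{tr}(A\Sigma),
$$
$$
t_i^{\rm ALO}=t_i+s_iW_i,\qquad t_i^{\rm MF}=t_i+s_i\gamma,\qquad t_i^{\rm LOO}=x_i^Tb^{(-i)}.
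$$

**Theorem.** *The denominators $1-d_ia_i$ are strictly positive, and $0\preceq A\preceq\Sigma^{-1}/(n\mu)$. There is a finite $C=C(\mu,\delta)$ such that, for $\star\in\{{\rm ALO},{\rm MF}\}$,*
$$
\frac1n\sum_{i=1}^n\mathbb E\,|t_i^\star-t_i^{\rm LOO}|^2\le\frac Cn. \tag{2}
$$
*Moreover, for every jointly measurable $g$ with $|g(u,y)-g(u',y)|\le|u-u'|(1+|u|+|u'|)$,*
$$
\mathbb E\,\Big|\frac1n\sum_{i=1}^n g(t_i^\star,y_i)-\frac1n\sum_{i=1}^n g(t_i^{\rm LOO},y_i)\Big|\le\frac C{\sqrt n}. \tag{3}
$$

For finite-valued $R$, this is Theorem 7.1 of Bellec [2].

### 1.2 Previous work

In the proportional regime, ALO was analyzed for smooth penalties by Rahnama Rad and Maleki [5] and by Xu, Maleki, Rahnama Rad and Hsu [6]. Auddy, Zou, Rahnama Rad and Maleki [7] treated the elastic net. For blockwise penalties, and under different assumptions on the loss, Lin et al. [8] bounded the error of restricting leave-one-out fits to the active set by $O(n^{-1/2}\log^{3/2}n)$. Bellec treated $C^2$ penalties and the group Lasso in [1], and general penalties in [2].

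The proof in [2], which builds on [1] and is accompanied by a Lean formalization, is the only earlier proof of the theorem that I know. Its ALO part has four stages.

1. It constructs an auxiliary operator, depending on $\beta$, that represents the derivative of the fit.
2. It disintegrates the law of $X$ over the level sets of the fit. A coarea computation identifies the conditional law as a Gaussian law tilted by a determinant. Degenerate level sets are treated separately, and the calculation is extended from smooth to Lipschitz scores.
3. It applies a weighted second-order Stein inequality under the tilted law.
4. It transfers the result to $A_{\rm der}$ by a Gaussian finite-rank comparison of the weights, and removes a truncation event.

### 1.3 What is new

The proof below needs none of these four stages. The main new tool is Lemma 3. It says that in Stein's formula, arbitrary *measurable* functions of the fit may be treated as constants, up to an explicit error. Its only input from the optimization problem is the monotonicity estimate of Lemma 2, and it has no degenerate cases. Applied to one vector field, it gives
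$$
\mathbb E\sum_i(W_i-\gamma)^2\le C
$$
directly for $A_{\rm der}$. This step never uses the fact that $A_{\rm der}$ is built from derivatives.

The argument also gives slightly more than is stated in [2]. The penalty may take the value $+\infty$, the displayed weight bound has no truncation event and no factor $s_i^2$, and the mean-field bound holds for each $i$ separately.

Several ideas are borrowed, and are proved again here.

- The directions that preserve the fit and the remainder $r_i$ of Section 4 come from [1]. So does the use of the second-order Stein formula for the mean-field bound.
- The rank-four claim in Section 5 shortens an argument of [2], which is in the spirit of the chain rule of Ambrosio and Dal Maso [14].
- Stability estimates like Lemma 2 are standard; see [1, 4, 13].

### 1.4 Standard facts

Call a map *tame* if it is locally Lipschitz and both it and its almost-everywhere derivative are bounded by a polynomial. We use Rademacher's theorem, the inequality $|\operatorname{tr}T|\le\operatorname{rank}(T)\,\|T\|$, and the following three facts.

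**(F1) Stein's formulas** ([12]; [3, Theorem 2.1]). Let $z\sim N(0,\sigma^2I_m)$, let $\phi:\mathbb R^m\to\mathbb R^m$ be tame, and put $\zeta=z^T\phi(z)-\sigma^2\operatorname{div}\phi(z)$. Then
$$
\mathbb E\zeta=0,\qquad\mathbb E\zeta^2\le\sigma^2\,\mathbb E|\phi(z)|^2+\sigma^4\,\mathbb E\|\nabla\phi(z)\|_F^2.
$$

**(F2) Chain rule.** The gradient of a locally Lipschitz $u:\mathbb R^m\to\mathbb R$ vanishes almost everywhere on the preimage of any Borel null set [10, Theorem 6.19]. Hence, for Lipschitz $\psi:\mathbb R\to\mathbb R$, we have $\nabla(\psi\circ u)=\psi'(u)\nabla u$ almost everywhere, with $\psi'=0$ where the derivative does not exist.

**(F3) Gaussian matrices** [9, Theorem II.13]. If $X\in\mathbb R^{n\times p}$ has independent $N(0,\sigma^2)$ entries, then $\mathbb P\{\|X\|>\sigma(\sqrt n+\sqrt p+u)\}\le e^{-u^2/2}$ for all $u>0$.

## 2. Deterministic preliminaries

### 2.1 The matrix $A$ is a resolvent

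**Lemma 1.** *Let $H=J(PJ)^\dagger J^T$, a Borel function of $q$ alone.*

*(i) $H$ is symmetric, $0\preceq H\preceq\Lambda^{-1}$, $H$ agrees with $J_F$ on $F$, and*
$$
A=(I+HX^TDX)^{-1}H. \tag{4}
$$

*(ii) For any $X$, any $H\succeq0$ and any diagonal $D\succeq0$, the matrix defined by (4) satisfies*
$$
0\preceq A\preceq H,\qquad 0\le W_i\le x_i^THx_i,\qquad 1-d_ia_i=\frac1{1+d_iW_i}\in(0,1]. \tag{5}
$$

The matrix $H$ is the classical Krein–von Neumann extension of $J_F$.

*Proof.* (ii) The eigenvalues of $HM$ are nonnegative, so $I+HM$ is invertible. Also $A=H^{1/2}(I+H^{1/2}MH^{1/2})^{-1}H^{1/2}$, so $0\preceq A\preceq H$.

Let $A_i$ be the matrix (4) with $d_i$ replaced by $0$, and put $w=x_i^TA_ix_i\in[0,x_i^THx_i]$. From $(I+HM)A_i=H+d_iHx_ix_i^TA_i$ we get $A_i=A+d_iAx_ix_i^TA_i$. Therefore $w=a_i+d_ia_iw$. It follows that $(1-d_ia_i)(1+d_iw)=1$ and $W_i=w$.

(i) Put $S=PJ$. On $F$, this is the second derivative at $0$ of $z\mapsto R^*(q+z)$, and it vanishes on $F^\perp$. Hence $S$ is symmetric. Apply (1) to $q+\tau Pz$ and $q$, divide by $\tau^2$, and let $\tau\to0$. This gives $S\succeq J^T\Lambda J$.

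In particular $\ker S\subseteq\ker J$, so $JS^\dagger S=J$. Consequently
$$
HP=JS^\dagger S=J,\qquad H\Lambda H\preceq JS^\dagger SS^\dagger J^T=H.
$$
The second relation says that the eigenvalues of $\Lambda^{1/2}H\Lambda^{1/2}$ lie in $[0,1]$.

Finally, $S_M=S+J^TMJ$ has the same kernel as $S$, so $S_MS_M^\dagger=SS^\dagger$. Since $(I+HM)J=JS^\dagger S_M$,
$$
(I+HM)A=JS^\dagger S_MS_M^\dagger J^T=H.\qquad\square
$$

Lemma 1 proves the pointwise assertions of the theorem.

### 2.2 Normalization

Choose $T$ with $T^TT=\Lambda$ and $T\beta\in\mathbb Re_1$. Replace
$$
X,\ \beta,\ b,\ q,\ R,\ F,\ H,\ A
$$
by
$$
XT^{-1},\ T\beta,\ Tb,\ T^{-T}q,\ R\circ T^{-1},\ T^{-T}F,\ THT^T,\ TAT^T.
$$
Then $G$ becomes $v\mapsto TG(T^Tv)$. The quantities $t,s,D,W_i,\gamma$ and all predictions are unchanged, and (4) still holds. With $\sigma^2=1/(n\mu)$, we may therefore assume the following.

- $X$ has independent $N(0,\sigma^2)$ entries. The responses depend only on $U$ and the first column $Xe_1$.
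- Inequality (1) holds with $\Lambda=I$. In particular, $G$ is 1-Lipschitz.
- $H$ is a Borel function of $q$ with $0\preceq H\preceq I$, and $\gamma=\sigma^2\operatorname{tr}A$.
- $F$ is an admissible subspace of largest dimension, and $G(q+z)=b+Hz+o(|z|)$ for $z\in F$.

The symbols $\lesssim$ and $O(\cdot)$ hide constants depending only on $\mu$ and $\delta$. Put $K=1+\|X\|$. Then $\sigma^2(n+p)\lesssim1$, and $\mathbb EK^4\lesssim1$ by (F3).

Let $\mathbb E_0$ denote expectation with $U$ and $Xe_1$ held fixed. Under $\mathbb E_0$ the losses are deterministic, and $X$ is a constant plus an isotropic Gaussian vector in
$$
\mathcal E=\{E\in\mathbb R^{n\times p}:Ee_1=0\}.
$$
All derivatives of $b,s,t,q$ are taken in directions $E\in\mathcal E$, and are written $\partial_E$.

### 2.3 Stability

**Lemma 2.** *If $b',s'$ are the fit and scores for the design $X'=X+E$, with $E\in\mathcal E$, then*
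$$
|b'-b|^2+|s'-s|^2\le|Eb|^2+|E^Ts|^2. \tag{6}
$$
*Moreover,*
$$
|b|\le\sqrt nK,\qquad|b^{(-i)}|\le\sqrt nK,\qquad|b-b^{(-i)}|\le|x_i|. \tag{7}
$$
*In particular, $b,s,t,q$ are tame functions of the last $p-1$ columns of $X$.*

*Proof.* Write $\Delta$ for increments. By (1), $|\Delta b|^2\le\langle\Delta b,\Delta q\rangle$. The scores are nondecreasing and 1-Lipschitz, so $|\Delta s|^2\le\langle\Delta s,\Delta t\rangle$. Add these inequalities and substitute
$$
\Delta q=-X'^T\Delta s-E^Ts,\qquad\Delta t=X'\Delta b+Eb.
$$
The terms containing $X'$ cancel, leaving
$$
|\Delta b|^2+|\Delta s|^2\le\langle\Delta s,Eb\rangle-\langle\Delta b,E^Ts\rangle.
$$
Cauchy–Schwarz gives (6).

Since $G(0)=0$, we have $|b|\le|q|\le\sqrt n\|X\|$. The same argument applies to $b^{(-i)}$. For $u=b-b^{(-i)}$, inequality (1) and monotonicity of the scores give
$$
|u|^2\le-s_ix_i^Tu-\sum_{k\ne i}\big(\psi_{y_k}(x_k^Tb)-\psi_{y_k}(x_k^Tb^{(-i)})\big)\,x_k^Tu\le|x_i|\,|u|.\qquad\square
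$$

## 3. Stein's formula with the fit frozen

The pair $(H,D)$ lies in the compact convex set
$$
\Theta=\{(H,D):0\preceq H\preceq I_p,\ D\text{ diagonal},\ 0\preceq D\preceq I_n\}.
$$
Under $\mathbb E_0$, it is a Borel function of $(t,q)$. This function may be discontinuous, so we cannot differentiate it. We therefore integrate by parts only in directions that do not move $(t,q)$.

Define a linear map, depending on $X$, by
$$
L:\mathcal E\to\mathbb R^{n+p},\qquad LE=(Eb,\ E^Ts).
$$
By (6), $|\partial_Eb|^2+|\partial_Es|^2\le|LE|^2$ wherever $(b,s)$ is differentiable. Since $(\partial_EL)E'=(E'\partial_Eb,\ E'^T\partial_Es)$, and since $t=Xb$ and $q=-X^Ts$, we obtain
$$
\|\partial_EL\|\le|LE|,\qquad\text{and}\qquad LE=0\ \Longrightarrow\ \partial_E(t,q)=0. \tag{8}
$$
Let $\Pi$ be the orthogonal projection of $\mathbb R^{n\times p}$ onto $\ker L\subseteq\mathcal E$.

**Lemma 3.** *Let $V(X,\theta)\in\mathbb R^{n\times p}$ be $C^1$ in a neighborhood of $\mathbb R^{n\times p}\times\Theta$. Assume that $V$ and its first derivatives are bounded on that set by a polynomial in $\|X\|$. Write $\nabla V$ for the derivative in $X$ with $\theta$ held fixed, viewed as a linear operator on $\mathbb R^{n\times p}$.*

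*Then, for every Borel map $h:\mathbb R^{n+p}\to\Theta$,*
$$
\Big|\mathbb E_0\big[\langle X,\Pi V\rangle-\sigma^2\operatorname{tr}(\Pi\nabla V)\big]\Big|\le2\sigma^2(n+p)\,\mathbb E_0\|V\|_F, \tag{9}
$$
*where $V$ and $\nabla V$ are evaluated at $(X,h(t,q))$.*

*Proof.* **Reductions.** Let $\nu$ be the law of $(t,q)$ under $\mathbb E_0$. The map $h$ is a $\nu$-almost everywhere limit of smooth Lipschitz maps into $\Theta$. Indeed, approximate $h$ in $L^1(\nu)$ by Lipschitz maps, project these onto the convex set $\Theta$, mollify, and pass to a subsequence. No derivative of $h$ appears in (9). By dominated convergence, we may therefore assume that $h$ is smooth and Lipschitz.

We may also replace $V$ by its projection onto $\mathcal E$. This preserves the left side of (9) and does not increase the right side. From now on, operators act on $\mathcal E$.

**Integration by parts.** For $\varepsilon>0$, let $\Pi_\varepsilon=\varepsilon(\varepsilon I+L^*L)^{-1}$. The singular value decomposition of $L$ shows that $\Pi_\varepsilon\to\Pi$ at every $X$ as $\varepsilon\to0$, and that
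$$
\|\Pi_\varepsilon\|\le1,\qquad\|L\Pi_\varepsilon\|^2\le\varepsilon,\qquad\|L\Pi_\varepsilon L^*\|\le\varepsilon. \tag{10}
$$
The vector field $X\mapsto\Pi_\varepsilon V(X,h(t,q))$ is tame. Stein's formula (F1) and the product rule give
$$
\mathbb E_0\big[\langle X,\Pi_\varepsilon V\rangle-\sigma^2\operatorname{tr}(\Pi_\varepsilon\nabla V)\big]
=\sigma^2\,\mathbb E_0\big[\operatorname{tr}(\Pi_\varepsilon\Xi)+\kappa_\varepsilon\big], \tag{11}
$$
where
$$
\Xi E=(\partial_\theta V)\,h'(t,q)\,\partial_E(t,q),\qquad
\kappa_\varepsilon=\operatorname{tr}\big[E\mapsto(\partial_E\Pi_\varepsilon)V\big].
$$
By (8), $\Xi\Pi=0$. Thus $\operatorname{tr}(\Pi_\varepsilon\Xi)=\operatorname{tr}(\Xi\Pi_\varepsilon)\to0$.

**The term $\kappa_\varepsilon$.** Differentiating the inverse gives
$$
\partial_E\Pi_\varepsilon=-\varepsilon^{-1}\Pi_\varepsilon\big((\partial_EL)^*L+L^*\partial_EL\big)\Pi_\varepsilon.
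$$
By cyclicity of the trace,
$$
-\varepsilon\kappa_\varepsilon
=\operatorname{tr}\big[E\mapsto(\partial_{\Pi_\varepsilon E}L)^*L\Pi_\varepsilon V\big]
+\operatorname{tr}\big[w\mapsto(\partial_{\Pi_\varepsilon L^*w}L)\,\Pi_\varepsilon V\big].
$$
We bound the two maps using (8). The first vanishes on $\ker(L\Pi_\varepsilon)$ and has norm at most $\|L\Pi_\varepsilon\|^2\|V\|_F$. The second acts on $\mathbb R^{n+p}$ and has norm at most $\|L\Pi_\varepsilon L^*\|\,\|V\|_F$.

So each map has rank at most $n+p$ and, by (10), norm at most $\varepsilon\|V\|_F$. Hence
$$
|\kappa_\varepsilon|\le2(n+p)\|V\|_F.
$$
Insert this in (11) and let $\varepsilon\to0$. Dominated convergence applies to the other terms because $\|\Pi_\varepsilon\|\le1$. $\square$

## 4. The ALO weights

**Proposition 4.** $\ \mathbb E\sum_{i=1}^n(W_i-\gamma)^2\lesssim1$.

*Proof.* Use (4) to regard $A$, $a_i$ and $\gamma$ as functions of independent variables $X$ and $\theta=(H,D)\in\Theta$. Define
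$$
r_i=a_i-\gamma(1-d_ia_i),\qquad V=\operatorname{diag}(r)\,XA.
$$
The rational function $V$ satisfies the hypotheses of Lemma 3, because $(I+HM)^{-1}=I-AM$ has norm at most $K^2$. By (5),
$$
\|A\|\le1,\qquad0\le\gamma\le\sigma^2p\lesssim1,\qquad|r_i|\lesssim K^2,\qquad\|V\|_F\le K|r|.
$$

**Step 1: differentiate with $\theta$ fixed.** Let a dot denote the derivative in a direction $E\in\mathbb R^{n\times p}$ with $\|E\|_F=1$. Then
$$
\dot A=-A(E^TDX+X^TDE)A,\qquad\text{so}\qquad\|\dot A\|_F\le2K.
$$
The vector $a=(a_i)$ is the diagonal of $XAX^T$, so $|\dot a|\lesssim K^3$. Also $|\dot\gamma|\le\sigma^2\sqrt p\,\|\dot A\|_F\lesssim K/\sqrt n$. Since
$$
\dot r_i=(1+\gamma d_i)\dot a_i-(1-d_ia_i)\dot\gamma,
$$
we get $|\dot r|\lesssim K^3$. Write $\nabla V=T_1+T_2$, where
$$
T_1E=\operatorname{diag}(\dot r)\,XA,\qquad T_2E=\operatorname{diag}(r)\,(EA+X\dot A).
$$
Both operators have norm $O(K^4)$. The operator $T_1$ factors through $\dot r\in\mathbb R^n$, so it has rank at most $n$. Hence $\sigma^2\operatorname{tr}T_1=O(K^4)$.

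The Jacobian of $Ax_i$ with respect to $x_i$ is $(1-d_ia_i)A-d_iAx_ix_i^TA$. Therefore
$$
\sigma^2\operatorname{tr}T_2=\sum_ir_i\big[(1-d_ia_i)\gamma-\sigma^2d_i|Ax_i|^2\big]=\sum_ir_i(1-d_ia_i)\gamma+O(K^4).
$$
Since $\langle X,V\rangle=\sum_ir_ia_i$, we conclude that, uniformly in $\theta\in\Theta$,
$$
\langle X,V\rangle-\sigma^2\operatorname{tr}\nabla V=|r|^2+O(K^4),\qquad\|\nabla V\|\lesssim K^4. \tag{12}
$$

**Step 2: apply Lemma 3.** Now evaluate at the fitted pair $\theta=(H,D)$. We have $\Pi E=Q_1EQ_2$, where $Q_1$ projects onto $s^\perp$ and $Q_2$ projects onto $\{e_1,b\}^\perp$. Thus
$$
\|X-\Pi X\|_F\le\|(I-Q_1)X\|_F+\|X(I-Q_2)\|_F\le3K.
$$
The range of $\Pi$ is defined by $2n+p$ linear equations, so $I-\Pi$ has rank at most $2n+p$. Inserting $\Pi$ in (12) therefore gives
$$
\langle X,\Pi V\rangle-\sigma^2\operatorname{tr}(\Pi\nabla V)=|r|^2+O(K^2|r|+K^4).
$$
By Lemma 3, the $\mathbb E_0$-expectation of the left side is $O(\mathbb E_0[K|r|])$. Averaging over $U$ and $Xe_1$ gives
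$$
\mathbb E|r|^2\lesssim\mathbb E\big[K^2|r|+K^4\big]\lesssim(\mathbb E|r|^2)^{1/2}+1.
$$
The left side is finite because $|r_i|\lesssim K^2$. Hence $\mathbb E|r|^2\lesssim1$.

**Step 3: remove the denominator.** By (5), $r_i=\varphi_i(W_i)$, where $\varphi_i(w)=(w-\gamma)/(1+d_iw)$. This function is increasing on $[0,\infty)$ and vanishes at $\gamma$.

Put $c=\sigma^2p$. Since $\gamma\le c$, the point $\min(W_i,c)$ lies between $\gamma$ and $W_i$. So $|\min(W_i,c)-\gamma|\le(1+c)|r_i|$. Together with $W_i\le|x_i|^2$, this yields
$$
|W_i-\gamma|\le(1+c)|r_i|+(|x_i|^2-c)_+.
$$
The variable $|x_i|^2$ has mean $c$ and variance $2p\sigma^4\lesssim1/n$. Square, sum over $i$, and take expectations. $\square$

## 5. The mean-field prediction

**Proposition 5.** *For every $i$, $\ \mathbb E|t_i^{\rm MF}-t_i^{\rm LOO}|^2\lesssim1/n$.*

*Proof.* Fix $U$ and $Xe_1$. By Lemma 2 and (F2), almost surely $(b,s)$ is differentiable along $\mathcal E$ and $\partial_Es=D\,\partial_Et$ for all $E\in\mathcal E$. Work at such a point.

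For $v\perp e_1$, let $E_v\in\mathcal E$ have $i$-th row $v^T$ and all other rows zero. Define a $p\times p$ matrix $B$ by $Be_1=0$ and $Bv=\partial_{E_v}b$ for $v\perp e_1$. By (6) and (7),
$$
|Bv|^2\le(v^Tb)^2+s_i^2|v|^2\quad(v\perp e_1),\qquad\|B\|_F^2\le|b|^2+p\lesssim nK^2. \tag{13}
$$

**Claim: $\operatorname{rank}(B+s_iA)\le4$.** Let $N=\{e_1,b\}^\perp$, which has codimension at most 2. If $s_i=0$, then $B$ vanishes on $N$ by (13), and the claim follows.

Suppose that $s_i\ne0$. For $v\in N$, put $\Gamma v=\partial_{E_v}q$. Since $E_vb=0$, we have $\partial_{E_v}s=DXBv$. Differentiating $q=-X^Ts$ gives
$$
\Gamma v=-s_iv-MBv. \tag{14}
$$
The identity $b=G(q)$ holds at every design, and $G$ is Lipschitz. Hence, as $v\to0$ in $N$,
$$
G(q+\Gamma v)=G\big(q(X+E_v)\big)+o(|v|)=b+Bv+o(|v|). \tag{15}
$$
If $\Gamma v=0$, then (15) along the line through $v$ gives $Bv=0$, and (14) gives $v=0$. So $\Gamma$ is injective on $N$, and (15) shows that $\Gamma N$ is admissible. By maximality, $\dim F\ge\dim N\ge p-2$.

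The space $\{v\in N:\Gamma v\in F\}$ therefore has codimension at most 4 in $\mathbb R^p$. For $v$ in this space, compare (15) with the expansion of $G$ on $F$ to get
$$
Bv=H\Gamma v=-s_iHv-HMBv.
$$
By (4), this says $Bv=-s_iAv$, which proves the claim.

**The error bound.** Let $u=b-b^{(-i)}$. Then
$$
t_i^{\rm MF}-t_i^{\rm LOO}
=\Big(\sum_{j\ge2}x_{ij}u_j-\sigma^2\operatorname{tr}B\Big)+x_{i1}u_1+\sigma^2\operatorname{tr}(B+s_iA).
$$
We bound the three terms, using $|u|\le|x_i|$ from (7).

The vector $b^{(-i)}$ does not depend on $x_i$. So the Jacobian of $(u_j)_{j\ge2}$ with respect to $(x_{ij})_{j\ge2}$ is a submatrix of $B$, with trace $\operatorname{tr}B$. Apply (F1) in these coordinates, with all others fixed. The first term then has second moment at most $\sigma^4(p+\mathbb E\|B\|_F^2)$.

The second term has second moment at most $\mathbb E[x_{i1}^2|x_i|^2]=(p+2)\sigma^4$.

By the claim, the third term is at most $4\sigma^2(\|B\|_F+1)$ in absolute value.

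By (13), all three second moments are $O(n\sigma^4)=O(1/n)$. $\square$

## 6. Proof of the theorem

The pointwise assertions were proved in Lemma 1. Since $|t_i^{\rm ALO}-t_i^{\rm MF}|\le|W_i-\gamma|$, Propositions 4 and 5 give (2).

The vector $b^{(-i)}$ is independent of $x_i$. By (7),
$$
\mathbb E|t_i^{\rm LOO}|^2=\sigma^2\,\mathbb E|b^{(-i)}|^2\le n\sigma^2\,\mathbb EK^2\lesssim1.
$$
Put $\eta_i=t_i^\star-t_i^{\rm LOO}$. The left side of (3) is at most
$$
\frac1n\sum_i\mathbb E\big[|\eta_i|\,(1+2|t_i^{\rm LOO}|+|\eta_i|)\big].
$$
By Cauchy–Schwarz and (2), this is $O(n^{-1/2})$. In particular, all the errors are integrable under the full law of $(U,X)$. $\blacksquare$

**Remark 1 (measurability).** The fit is measurable because it is the unique zero of $w\mapsto w-G\big(-\sum_k\psi_{y_k}(x_k^Tw)x_k\big)$, a map that is continuous in $w$ and measurable in the data.

The Borel rule for choosing $F$ is part of the definition of $A_{\rm der}$, and the proof works for any such rule. To see that one exists, fix $k$ and consider the triples $(q,P,J)$ in which $P$ is an orthogonal projection of rank $k$, $J=JP$, and
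$$
\limsup_{\tau\downarrow0}\ \sup_{|z|\le1}\big|\tau^{-1}\big(G(q+\tau Pz)-G(q)\big)-Jz\big|=0.
$$
The left side is Borel, and it is Lipschitz in $(P,J)$. Its vanishing forces $\|J\|\le\operatorname{Lip}(G)$. These triples thus form a Borel set with compact $q$-sections. By the Arsenin–Kunugui theorem [11, Theorem 18.18], such a set has a Borel projection and admits a Borel selection over that projection. At each $q$, use the largest $k$ whose section is nonempty.

**Remark 2 (the variant $A_{\rm data}$).** The supplement of [2] also considers a variant of the construction. One selects a locally uniform subsequential limit $G_q$ of $z\mapsto m\big(G(q+z/m)-G(q)\big)$. One then takes $F$ of largest dimension on which $G_q$ is linear, and sets $J_F=G_q|_F$. For any Borel selections, the proof above applies with two changes.

In Lemma 1, $PJ_F$ is a locally uniform limit of gradient fields on $F$. It is therefore a linear gradient field, and so is symmetric. Inequality (1) passes to the limit as before.

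In Section 5, (15) gives $G_q(\Gamma v)=Bv$. Hence $G_q$ is linear on $\Gamma N$, and $Bv=H\Gamma v$ whenever $\Gamma v\in F$.
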